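# Short proofs of the unimodular Billingsley and Frostman lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Haji-Mirsadeghi and Khezeli proved versions of the mass distribution principle, Billingsley's lemma and Frostman's lemma for unimodular random discrete metric spaces. We prove all three in full generality, using only mass transport, the Borel–Cantelli lemma and the completeness of $L^2$. The shorter proof of Billingsley's lemma also gives a stronger result: the unimodular Hausdorff dimension *equals* the essential infimum of the upper growth rate. This answers a question of those authors.

## 1. Definitions

We use the definitions of [1, 2]. A *discrete space* is a metric space whose closed balls $N_r(v)$ are finite. Throughout, $[D,o]$ is a *unimodular* random pointed discrete space. This means that the mass transport principle
$$\mathbb E\sum_{v\in D}F(D,o,v)=\mathbb E\sum_{v\in D}F(D,v,o)$$
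holds for every measurable, isometry-invariant $F\ge0$.

A marking of the points of $D$ is *equivariant* if it is given by a measurable rule whose law respects isometries and does not depend on the root. The rule may use extra randomness. Separately given markings are taken to be independent given $D$. The mass transport principle also holds when $F$ depends on such marks: apply it to the average of $F$ over the marks.

A *nonrandom* marking is a measurable function of $[D,v]$. For a marking $f$, we write $\mathbb Ef$ for $\mathbb Ef(o)$.

An equivariant property that holds a.s. at $o$ holds a.s. at every point. To see this, send unit mass from every point to each point where the property fails. We use this fact without comment.

Let $\alpha\ge0$ and $M>0$.

**Weights.** A *weight* is an equivariant marking $w:D\to[0,\infty)$. Put $w(A)=\sum_{v\in A}w(v)$. The weight is *nonzero* if $\mathbb Ew>0$, or equivalently if $w(D)>0$ with positive probability. It is *$(\alpha,M)$-Frostman* if, almost surely,
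$$w(N_r(v))\le r^\alpha\qquad\text{for all }v\in D,\ r\ge M.$$

**Dimension.** A *covering* is an equivariant choice of radii $R(v)\ge0$ such that the balls $N_{R(v)}(v)$ with $R(v)>0$ a.s. cover $D$. With the conventions $0^0=0$ and $\sup\emptyset=0$, set
$$\mathcal H^\alpha_M=\inf\{\mathbb ER^\alpha: R\text{ is a covering with values in }\{0\}\cup[M,\infty)\},$$
$$\operatorname{udim}_H D=\sup\{\alpha\ge0:\mathcal H^\alpha_1=0\}.$$
The content $\mathcal H^\alpha_M$ is nondecreasing in $M$. The *unimodular Hausdorff measure* is $\mathcal M^\alpha=1/\lim_{M\to\infty}\mathcal H^\alpha_M$. It is finite whenever $\alpha>\operatorname{udim}_HD$.

**Families of balls.** An *$M$-family* $c$ equivariantly assigns a multiplicity $c_r(u)\ge0$ to each ball $N_r(u)$ with $r\ge M$. Balls are indexed by centre and radius. Only countably many multiplicities are nonzero at each centre, so the mark of a point is a sequence of pairs (radius, multiplicity). The *coverage* and the *cost* of $c$ are
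$$Tc(v)=\sum_{(u,r):\,v\in N_r(u)}c_r(u),\qquad |c|=\mathbb E\sum_r c_r(o)\,r^\alpha .$$
Both are linear in $c$.

For a weight $f$, let $[f]_r$ be the family that gives each ball $N_r(u)$ multiplicity $f(u)$ and uses no other radius. Then
$$T[f]_r(v)=f(N_r(v))\ge f(v),\qquad \big|[f]_r\big|=r^\alpha\,\mathbb Ef. \tag{1}$$

Call a family *finite* if it uses finitely many radii at each centre. For a nonrandom integrable $h\ge0$, the *weighted Hausdorff content* is
$$\xi^\alpha_M(h)=\inf\{|c|: c\text{ is a finite $M$-family with }Tc\ge h\text{ a.s.}\}.$$
By (1), it is at most $M^\alpha\mathbb Eh$.

**Growth.** Write $\overline{\operatorname{gr}}\,F=\limsup_{r\to\infty}\log F(r)/\log r$, with $\log0=-\infty$. Write $\underline{\operatorname{gr}}\,F$ for the corresponding liminf.

## 2. Results

The main results of [2] are its Theorems 2.2, 2.6 and 4.2. They correspond, in order, to the following three theorems.

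**Theorem 1 (mass distribution principle).** If $w$ is $(\alpha,M)$-Frostman, then $\mathbb Ew\le\mathcal H^\alpha_M$. If $w$ is also nonzero, then $\operatorname{udim}_HD\le\alpha$.

The version with $w(N_r(v))\le Kr^\alpha$ follows by dividing $w$ by $K$.

**Theorem 2 (Billingsley lemma, sharp form).** Let $w$ be a weight, and let $g=\overline{\operatorname{gr}}\,w(N_r(o))$.

- (a) If $\mathbb Ew<\infty$, then $\operatorname{udim}_HD\ge\operatorname{ess\,inf}g$.
- (b) Almost surely on the event $\{w(D)>0\}$, we have $\operatorname{udim}_HD\le g$.
- (c) Almost surely, $g\le\overline{\operatorname{gr}}\,\mathbb Ew(N_r(o))$.

In particular, if $\mathbb Ew<\infty$ and $w(D)>0$ a.s., then
$$\operatorname{udim}_HD=\operatorname{ess\,inf}\,\overline{\operatorname{gr}}\,w(N_r(o))\le\overline{\operatorname{gr}}\,\mathbb Ew(N_r(o)). \tag{2}$$

The restriction to $\{w(D)>0\}$ is necessary, as noted in [2, Remark 2.8], because $g=-\infty$ off this event.

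**Theorem 3 (Frostman lemma).** Let $h\ge0$ be nonrandom and integrable.

- (a) There is a nonrandom $(\alpha,M)$-Frostman weight $w\le M^\alpha$ with $\mathbb E[wh]=\xi^\alpha_M(h)$.
- (b) If $\mathcal M^\alpha<\infty$, then this $w$ can be chosen nonzero. If in addition $h(D)>0$ a.s., then $\xi^\alpha_M(h)>0$, so every such $w$ is nonzero.

The last assertion needs its hypothesis on $h$. For example, let $D$ be $\mathbb Z$ or $\mathbb Z^2$ with equal probabilities, and let $h=\mathbf 1_{\{D=\mathbb Z^2\}}$. Then $\mathcal M^1<\infty$ but $\xi^1_1(h)=0$.

### Previous work and what is new

The three lemmas are due to Baccelli, Haji-Mirsadeghi and Khezeli [2], and were later incorporated in their paper [1]. I know of no other proofs in this generality. For Euclidean point processes, [2] also proves a Frostman lemma up to a constant factor, using a max-flow min-cut theorem. All numbering below refers to [2].

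The proofs given here simplify those of [2] as follows.

| Step | Proof in [2] | Proof here |
|---|---|---|
| Billingsley, lower bound | A random cover at one scale, repaired at uncovered points, with an estimate of the repair cost (Lemma 2.4) | A geometric series and Lemma 5 below |
| Billingsley, upper bound | A second, localized mass distribution principle (Lemma 2.3) | Theorem 1 applied to an explicit weight |
| Comparison with mean growth | A tail estimate for the last exceptional radius (Lemma A.1) | The expectation of one series |
| Frostman, optimal weight | A continuity lemma (Lemma 4.6), Hahn–Banach, and $(L^1)^*=L^\infty$ | One least-squares problem |
| Frostman, nonvanishing | A second repaired random cover (Lemma 4.7) | Lemma 5 again |

The main saving comes from using all scales at once. The random balls then cover everything, so there is nothing to repair. It also suffices to have enough mass at infinitely many scales, and these scales may be random. This is why Theorem 2(a) has $\overline{\operatorname{gr}}$ where [2] has $\underline{\operatorname{gr}}$. The resulting equality in (2) answers [2, Problem 2.11].

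Section 6 is not needed for Theorems 1–3. It gives a formula for a nonzero Frostman weight whenever one exists. To my knowledge, this result and the equality in (2) are new.

Several ingredients are borrowed.

- The transport in Lemma 4, the idea of sampling balls according to their multiplicities, and the test set $A$ in Section 5 come from [2].
- A form of the normalization (5) is suggested in an unprinted comment in the arXiv source of [2].
- Duality with weighted coverings is Howroyd's approach to the classical Frostman lemma [3]; see also [4, Chapter 8].
- The parallelogram argument in Section 5 is the usual one from the Hilbert projection theorem.

No result of these papers is assumed.

## 3. Two lemmas

**Lemma 4.** For every weight $w$ and every $M$-family $c$,
$$\mathbb E[w\,Tc]=\mathbb E\sum_r c_r(o)\,w(N_r(o)). \tag{3}$$
In particular, $\mathbb E[w\,Tc]\le|c|$ if $w$ is $(\alpha,M)$-Frostman.

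*Proof.* Send mass $w(v)\sum_{r\ge d(u,v)}c_r(u)$ from $u$ to $v$. The left side of (3) is the expected mass received by $o$, and the right side is the expected mass sent by $o$. ∎

**Proof of Theorem 1.** A covering $R$ with nonzero radii at least $M$ is an $M$-family with $Tc\ge1$ and cost $\mathbb ER^\alpha$. So Lemma 4 gives $\mathbb Ew\le\mathcal H^\alpha_M$.

The weight $w/\max(1,M)^\alpha$ is $(\alpha,1)$-Frostman. If it is nonzero, then $\mathcal H^\beta_1\ge\mathcal H^\alpha_1>0$ for all $\beta\ge\alpha$. ∎

**Lemma 5.** Let $c$ be an $M$-family of finite cost. Suppose that a.s. $Tc(v)=\infty$ for some $v\in D$. Then $\mathcal H^\alpha_L=0$ for all $L>0$, that is, $\mathcal M^\alpha=\infty$.

*Proof.* Given $D$ and $c$, keep each ball $N_r(u)$ independently with probability $\min(1,c_r(u))$. The expected number of kept balls centred at $o$ is at most $M^{-\alpha}|c|$. So a.s. only finitely many are kept at each centre.

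By the second Borel–Cantelli lemma, a.s. some point $v$ lies in infinitely many kept balls. Their radii are unbounded, since only finitely many centres lie within a given distance of $v$.

If $v\in N_r(u)$, then $N_{2r}(u)\supseteq N_r(v)$. Hence, for every $L$, the doubles of the kept balls of radius at least $L$ cover $D$. Retaining the largest one at each centre gives
$$\mathcal H^\alpha_L\le2^\alpha\,\mathbb E\sum_{r\ge L}c_r(o)\,r^\alpha .$$
The right side tends to $0$ as $L\to\infty$, and the left side is nondecreasing in $L$. ∎

## 4. Proof of the Billingsley lemma

For nondecreasing $F\ge0$, we have $\overline{\operatorname{gr}}\,F=\limsup_n\frac1n\log_2F(2^n)$. By the root test,
$$\sum_{n\ge0}2^{-n\beta}F(2^n)\quad\text{converges if }\beta>\overline{\operatorname{gr}}\,F\text{ and diverges if }\beta<\overline{\operatorname{gr}}\,F. \tag{4}$$
Put $S_\beta=\sum_{n\ge0}2^{-n\beta}w(N_{2^n}(o))$.

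**(a)** Let $0\le\alpha<\beta<\operatorname{ess\,inf}g$, and take $c=\sum_{n\ge0}2^{-n\beta}[w]_{2^n}$. By (1) and (4),
$$|c|=\mathbb Ew\sum_{n\ge0}2^{n(\alpha-\beta)}<\infty,\qquad Tc(o)=S_\beta=\infty\quad\text{a.s.}$$
Lemma 5 gives $\operatorname{udim}_HD\ge\alpha$.

**(b)** For $\alpha\ge0$ and $M>0$, define
$$\widehat w(v)=w(v)\inf_{r\ge M}\frac{r^\alpha}{w(N_{2r}(v))}, \tag{5}$$
with $\widehat w(v)=0$ when $w(v)=0$.

This weight is always $(\alpha,M)$-Frostman. Indeed, let $B$ be a ball of radius $r\ge M$ with $w(B)>0$. Each $v\in B$ satisfies $N_{2r}(v)\supseteq B$, so $\widehat w(v)\le r^\alpha w(v)/w(B)$. Summing over $v\in B$ gives $\widehat w(B)\le r^\alpha$.

If (b) fails, there is a rational $\alpha$ with $0<\alpha<\operatorname{udim}_HD$ such that $\{w(D)>0,\ g<\alpha\}$ has positive probability. On this event, $w(N_{2r}(v))=O(r^\alpha)$ for every $v$, so $\widehat w(v)>0$ wherever $w(v)>0$. Thus $\widehat w$ is nonzero, contradicting Theorem 1.

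**(c)** If $\beta>\overline{\operatorname{gr}}\,\mathbb Ew(N_r(o))$, then $\mathbb ES_\beta<\infty$ by (4). So $S_\beta<\infty$ a.s., and (4) gives $g\le\beta$ a.s. ∎

## 5. Proof of the Frostman lemma

We try to cover a multiple of $h$, paying a quadratic penalty for any deficit. The optimal deficit will be the required weight.

**(a)** Put $b=\xi^\alpha_M(h)$, and let $L^2$ be the space of square-integrable real functions of $[D,o]$. Consider the triples $x=(f,c,t)$ in which $f\in L^2$, $c$ is a nonrandom finite $M$-family of finite cost, $t\ge0$, and
$$f+Tc\ge th\quad\text{a.s.}$$
These triples form a convex cone $C$. On $C$, define
$$J(x)=\tfrac12\mathbb Ef^2+|c|-tb .$$

The family $c+[f_+]_M$ has coverage at least $th$, so $tb\le|c|+M^\alpha\mathbb Ef_+$. Hence
$$J(x)\ge\mathbb E\big[\tfrac12f^2-M^\alpha f_+\big]\ge-\tfrac12M^{2\alpha},$$
and $m=\inf_CJ$ is finite. Choose $x_n=(f_n,c^n,t_n)\in C$ with $J(x_n)\to m$. By the parallelogram law,
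$$\tfrac18\mathbb E(f_n-f_k)^2=\frac{J(x_n)+J(x_k)}2-J\Big(\frac{x_n+x_k}2\Big)\le\frac{J(x_n)+J(x_k)}2-m .$$
So $f_n$ converges in $L^2$ to some $w$.

For $x=(f,c,t)\in C$ and $s>0$, we have
$$m\le J(x_n+sx)=J(x_n)+s\big(\mathbb E[f_nf]+|c|-tb\big)+\tfrac12s^2\,\mathbb Ef^2 .$$
Let $n\to\infty$, cancel $m$, divide by $s$, and let $s\downarrow0$. This gives
$$\mathbb E[wf]+|c|\ge tb\qquad\text{for all }(f,c,t)\in C. \tag{6}$$
Three choices of triple finish the proof.

*Positivity.* The triple $(\mathbf 1_{\{w<0\}},0,0)$ shows that $w\ge0$ a.s.

*The Frostman bound.* Fix $r\ge M$. Let $A=\{u:w(N_r(u))>r^\alpha\}$ and $c=[\mathbf 1_A]_r$. Apply (6) to $(-\min(Tc,n),c,0)$ and let $n\to\infty$. We get $\mathbb E[w\,Tc]\le|c|$. By (3), this says
$$\mathbb E\big[\mathbf 1_{\{o\in A\}}\,w(N_r(o))\big]\le r^\alpha\,\mathbb P(o\in A).$$
By the definition of $A$, this forces $\mathbb P(o\in A)=0$. So a.s. the Frostman bound holds at every point for all rational $r\ge M$, and by monotonicity for all real $r\ge M$. In particular, we may choose a version of $w$ with $0\le w\le M^\alpha$ everywhere.

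*Optimality.* The triple $\big(\min(h,n),\,[(h-n)_+]_M,\,1\big)$ gives
$$\mathbb E[wh]+M^\alpha\,\mathbb E(h-n)_+\ge b .$$
Letting $n\to\infty$ yields $\mathbb E[wh]\ge b$. Conversely, Lemma 4 gives $\mathbb E[wh]\le\mathbb E[w\,Tc]\le|c|$ for every $M$-family $c$ with $Tc\ge h$, random or not. Hence $\mathbb E[wh]=b$.

**(b)** Assume $\mathcal M^\alpha<\infty$. Suppose first that $h(D)>0$ a.s. If $b=0$, choose $M$-families $c^n$ with $Tc^n\ge h$ and $|c^n|\le2^{-n}$. Their sum has finite cost, and has infinite coverage wherever $h>0$. This contradicts Lemma 5, so $b>0$. In particular, the weight that (a) gives for the constant function $1$ is nonzero.

Now let $h$ be arbitrary. If $b>0$, the weight from (a) is nonzero. If $b=0$, Lemma 4 shows that every $(\alpha,M)$-Frostman weight satisfies $\mathbb E[wh]=0=b$. We may then take the nonzero weight just obtained. ∎

This completes the proofs of Theorems 1–3.

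## 6. Complement: an explicit Frostman weight

If one only needs a nonzero Frostman weight, Section 5 can be skipped. Taking $w=1$ in (5) gives the $(\alpha,M)$-Frostman weight
$$w_0(v)=\inf_{r\ge M}\frac{r^\alpha}{\#N_{2r}(v)} .$$
By Theorem 2(a), it is nonzero for every $\alpha>\operatorname{udim}_HD$. A Vitali-type argument handles the critical exponent as well.

**Proposition 6.** For $\alpha\ge0$ and $M>0$, the following are equivalent:

1. $\#N_r(o)=O(r^\alpha)$ as $r\to\infty$, with positive probability;
2. $w_0$ is nonzero;
3. $\mathcal M^\alpha<\infty$.

*Proof.* The first statement implies the second by the formula for $w_0$. The second implies the third by Theorem 1.

Suppose that the first statement fails. Then a.s. $\#N_r(o)/r^\alpha$ is unbounded along $r\in\{1,2,4,\dots\}$. Fix an integer $j\ge1$. Call a ball $N_r(x)$ *heavy* if
$$r\in\{1,2,4,\dots\},\qquad r\le L_j,\qquad \#N_r(x)\ge2^jr^\alpha .$$
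Here the constant $L_j$ is chosen so that $o$ lies in a heavy ball with probability at least $1-2^{-j}$.

For each point $u$ lying in a heavy ball, let $\rho(u)$ be the largest radius of a heavy ball containing $u$. Give $N_{4\rho(u)}(u)$ multiplicity $2^{-j}\rho(u)^{-\alpha}$. This defines a $1$-family $c^j$ with $|c^j|\le4^\alpha2^{-j}$.

We claim that $Tc^j(o)\ge1$ whenever $o$ lies in a heavy ball. Among the heavy balls $B=N_r(x)$ with $d(o,x)\le3r$, choose one with $r$ maximal. Suppose a heavy ball $N_s(y)$ with $s>r$ meets $B$. Then $s\ge2r$, so
$$d(o,y)\le3r+r+s\le3s,$$
contradicting maximality. Thus every $u\in B$ has $\rho(u)=r$. Since also $d(o,u)\le4r$, we obtain
$$Tc^j(o)\ge\#B\cdot2^{-j}r^{-\alpha}\ge1 .$$

The family $\sum_jc^j$ has finite cost. By the first Borel–Cantelli lemma, its coverage at $o$ is a.s. infinite. Lemma 5 gives $\mathcal M^\alpha=\infty$, so the third statement fails. ∎
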